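\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Multiplicativity for Hilbert schemes of elliptic surfaces]{A short proof of multiplicativity of the perverse filtration for Hilbert schemes of elliptic surfaces}
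\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Let $S\to C$ be a proper genus one fibration of a smooth quasi-projective surface. We show that the perverse filtration of $S^{[n]}\to C^{(n)}$ is compatible with the cup product. This contains both multiplicativity theorems of Z.~Zhang, for projective surfaces with numerically trivial canonical bundle and for five families of Hitchin systems. The proof uses no description of the cohomology ring of $S^{[n]}$. What is needed about the cup product is deduced from the functoriality of the Hilbert scheme under local biholomorphisms of $S$.

\tableofcontents

\section{Introduction}

\subsection{Multiplicativity and the $P=W$ conjecture}
The $P=W$ conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM} identifies the perverse filtration of a Hitchin system with the weight filtration of a character variety. Weight filtrations always respect the cup product, while perverse filtrations need not. Zhang \cite{Z1} proved that the perverse filtration does so for the Hilbert schemes of two kinds of fibered surfaces: projective surfaces with numerically trivial canonical bundle, and five open surfaces whose Hilbert schemes are moduli spaces of parabolic Higgs bundles. The proof rests on the Lehn--Sorger presentation of the ring $H^*(S^{[n]})$ \cite{LS}, and so on Lehn's vertex operator calculus \cite{L}.

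\medskip
\noindent
Several other arguments have appeared since. Shen and Zhang \cite{SZ} refined the same method to obtain multiplicative splittings. In \cite{Z2}, Zhang used Nakajima operators and tautological classes to show that multiplicativity forces the fibration to be elliptic, and proved the converse for elliptic fibrations of ``Hitchin type''. Shen and Yin \cite[Theorem A.1]{SY} treated Lagrangian fibrations of compact hyper-K\"ahler manifolds, which covers the case of K3 surfaces. There are also general sheaf-theoretic criteria. That of Maulik, Shen and Yin \cite{MSY,MSY2} requires a Fourier--Mukai duality and full support. That of Wang, Wang and Yu \cite{WWY} requires the action of a $\delta$-regular group scheme. It is proved with Ng\^o's freeness theorem and an obstruction theory for filtered modules over the homology of the group. A criterion based on a group action is also used in \cite[\S2.1]{PC}.

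\subsection{Perverse filtration}
Varieties are complex, irreducible and quasi-projective, and cohomology is taken with coefficients in $\Q$. For a proper morphism $g:Y\to B$ with $Y$ smooth, put
$$
P_kH^*(Y)=\im\left\{\mathbb H^*\left(B,\ptau_{\le k+\dim B}Rg_*\Q_Y\right)\to H^*(Y)\right\}.
$$
The filtration is \emph{multiplicative} if $P_p\cup P_q\subset P_{p+q}$ for all $p,q$.

\medskip
\noindent
Let $f:S\to C$ be a proper surjective morphism from a smooth surface to a smooth curve. We filter $H^*(S^m)$ using $f^m:S^m\to C^m$, and $H^*(S^{[n]})$ using
$$
h:S^{[n]}\xrightarrow{\ \pi\ }S^{(n)}\xrightarrow{\ f^{(n)}\ }C^{(n)},
$$
where $\pi$ is the Hilbert--Chow morphism. Our indexing agrees with that of \cite{Z1} for surjective maps whose fibers all have the same dimension. This applies to $h$, whose fibers have dimension $n$. Indeed, in a fiber of $f^{(n)}$ the cycles with $l$ distinct points form a set of dimension at most $l$, and over them $\pi$ has fibers of dimension $n-l$.

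\subsection{Main results}

\begin{theorem}\label{main}
Let $f:S\to C$ be a proper surjective morphism from a smooth quasi-projective surface to a smooth curve. Assume that $K_S$ has degree zero on a general fiber. Then for every $n\ge1$ the perverse filtration of $h:S^{[n]}\to C^{(n)}$ satisfies
$$
P_pH^*(S^{[n]})\cup P_qH^*(S^{[n]})\subset P_{p+q}H^*(S^{[n]}).
$$
\end{theorem}

\noindent
By adjunction, the hypothesis says that the components of a general fiber have genus one. Zhang's two theorems are special cases.

\begin{corollary}[{\cite[Theorems 4.18 and 5.6]{Z1}}]\label{cor}
The perverse filtration is multiplicative for
\begin{enumerate}
\item the map $S^{[n]}\to C^{(n)}$, where $S$ is a smooth projective surface with numerically trivial canonical bundle mapping onto a smooth projective curve $C$;
\item the Hitchin maps of the five families of moduli spaces of parabolic Higgs bundles of types $\widetilde{A}_0$, $\widetilde{D}_4$, $\widetilde{E}_6$, $\widetilde{E}_7$, $\widetilde{E}_8$ listed in \cite[\S5.1]{Z1}.
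\end{enumerate}
\end{corollary}

\noindent
The idea is as follows. Additively, $H^*(S^{[n]})$ is built from the cohomology of powers of $S$, so its cup product is encoded by classes on various $S^N$. Each of these classes is a component of the Chern character of a complex on $S^N$ that is equivariant under all local biholomorphisms of $S$. A short d\'evissage shows that such a Chern character is a sum of Chern polynomials pushed forward from diagonals. We never need to know which sum it is. Chern classes and Gysin maps of diagonals raise the perversity by at most half as much as they raise the degree, so the theorem follows by counting degrees.

\medskip
\noindent
This removes the Lehn--Sorger theorem, its extension to open surfaces, and the combinatorics of permutations from the proof. It also needs no symmetric powers of perverse sheaves, no Hodge--Riemann relations and no case-by-case study of the five surfaces. The results we quote are the decomposition theorem for a surface over a curve, the additive description of $H^*(S^{[n]})$, and the Grothendieck--Riemann--Roch theorem.

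\medskip
\noindent
Several ingredients have earlier sources. Universality of the structure constants of $H^*(S^{[n]})$ was proved for projective surfaces by Li, Qin and Wang \cite{LQW} using vertex operators; see \cite{EGL} for tautological integrals. Vial \cite{Vi} obtained multiplicative Chow--K\"unneth decompositions by transporting the product to powers of $S$ and invoking a statement on universally defined cycles announced by Voisin \cite[Theorem 5.12]{Vo}. Section 4 follows the same plan. The estimates in Proposition \ref{surface} are essentially those of \cite{Z1,SZ}, and we prove them again. The rescaling in Lemma \ref{quotient} is a classical device in the theory of natural bundles \cite{T,ET}. Our contribution is to use it for coherent sheaves on $S^N$, which gives a direct proof of the required universality.

\section{Perversity of correspondences and diagonals}
\noindent
This section contains all the perversity estimates that we use.

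\subsection{Correspondences}

\begin{lemma}\label{corr}
For $i=1,2$, let $Y_i\to B_i$ be proper with $Y_i$ smooth, and let $B_i\to B$ be finite. Let $\Gamma\subset Y_1\times_BY_2$ be a closed subvariety and put $s=2(\dim Y_2-\dim\Gamma)$. Then the correspondence $\Gamma$ sends $P_kH^*(Y_1)$ into $P_{k+s+\dim B_1-\dim B_2}H^*(Y_2)$.
\end{lemma}

\begin{proof}
Let $K_i$ be the derived direct image of $\Q_{Y_i}$ on $B$. Finite direct images are $t$-exact, so $P_kH^*(Y_i)$ is the image of $\mathbb H^*(B,\ptau_{\le k+\dim B_i}K_i)$. The correspondence acts by pull-back to a resolution of $\Gamma$, followed by the Gysin map to $Y_2$. Both maps come from morphisms of complexes on $B$, so their composite comes from a morphism $K_1\to K_2[s]$. Apply $\ptau_{\le k+\dim B_1}$ to this morphism.
\end{proof}

\subsection{Powers of a fibered surface}
A \emph{diagonal embedding} is a map $S^m\to S^l$ of the form $(x_1,\dots,x_m)\mapsto(x_{\sigma(1)},\dots,x_{\sigma(l)})$ with $\sigma$ surjective. Its image is a \emph{diagonal}; in particular $S^l$ is itself a diagonal. A \emph{Chern polynomial} on $S^m$ is a rational polynomial in the classes $\pr_i^*c_1(S)$ and $\pr_i^*c_2(S)$.

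\begin{proposition}\label{surface}
Let $f$ be as in Theorem \ref{main}, with connected fibers.
\begin{enumerate}
\item The perverse filtration on $H^*(S^m)$ is multiplicative.
\item A Chern polynomial in $H^{2k}(S^m)$ lies in $P_k$.
\item A diagonal embedding $\delta:S^m\to S^l$ satisfies $\delta^*P_k\subset P_k$ and $\delta_*P_k\subset P_{k+2(l-m)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The decomposition theorem \cite{BBD} gives
\begin{equation}\label{dec}
Rf_*\Q_S\cong\Q_C\oplus\mathcal P[-2]\oplus\Q_C[-2],\qquad \mathcal P\text{ perverse}.
\end{equation}
Indeed, the summands with support $C$ are read off over the smooth locus of $f$. A punctual summand $\Q_c[-i]$ has $i\le2$ because the fibers are curves, and then $4-i\le2$ by duality. Let $H^*(S)=A_0\oplus A_1\oplus A_2$ be the decomposition induced by \eqref{dec}. External products of perverse sheaves are perverse, so the K\"unneth formula gives
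\begin{equation}\label{kunneth}
P_kH^*(S^m)=\bigoplus_{i_1+\dots+i_m\le k}A_{i_1}\otimes\dots\otimes A_{i_m}.
\end{equation}

(1) By \eqref{kunneth} we may take $m=1$. Each $A_i$ is an $H^*(C)$-submodule, so multiplication by $P_0=f^*H^*(C)$ preserves the filtration. If $p,q\ge1$ there is nothing to check, since $P_2=H^*(S)$.

(2) Let $F$ be a general fiber. Taking the stalk of \eqref{dec} at a general point shows that $P_1H^2(S)$ is the kernel of $H^2(S)\to H^2(F)$. Hence $c_1(S)\in P_1$ by hypothesis. Trivially $c_2(S)\in P_2$. Now use \eqref{kunneth} and (1).

(3) A diagonal embedding is a composite of permutations and maps $\Delta\times\mathrm{id}$, so by \eqref{kunneth} it suffices to treat $\Delta:S\to S^2$. The assertion for $\Delta^*$ is (1). Since $\Delta_*\alpha=(\alpha\otimes1)\cup[\Delta]$, it remains to show that $[\Delta]\in P_2$.

Restriction over an open subset of the base preserves $P_2$, so we may compactify $f$ and assume that $S$ is projective. We have $P_0\cup P_1\subset P_1$. Also $P_1H^4(S)=0$, because a perverse sheaf on a curve has no cohomology above degree $1$. Thus $P_0$ and $P_1$ are orthogonal for the Poincar\'e pairing. As $\dim A_0=\dim A_2$, each is the annihilator of the other. Therefore $P_{k-1}^\perp=P_{2-k}$ for $k=0,1,2$. Choose a homogeneous basis $(e_j)$ of $H^*(S)$ with $e_j\in A_{k_j}$. The dual basis vector $e_j^\vee$ annihilates $P_{k_j-1}$, so it lies in $P_{2-k_j}$. Hence $[\Delta]=\sum\pm e_j\otimes e_j^\vee\in P_2$.
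\end{proof}

\section{Natural sheaves on powers of a surface}
\noindent
In this section $S$ is any smooth projective surface, and no fibration is involved. We determine the shape of the Chern character of a sheaf on $S^N$ that is equivariant under local biholomorphisms of $S$. We use the classical topology, and identify algebraic and analytic coherent sheaves on $S^N$ by GAGA.

\subsection{Natural sheaves}
A \emph{local isomorphism} is a holomorphic open embedding $U\to S$ of an open subset $U\subset S$. It is important that $U$ need not be connected. Let $\phi=(\phi_b:U\to S)_{b\in B}$ be a holomorphic family of local isomorphisms, parametrized by a complex manifold $B$. It defines a submersion
$$
\Phi:B\times U^N\to S^N,\qquad(b,x_1,\dots,x_N)\mapsto(\phi_b(x_1),\dots,\phi_b(x_N)).
$$

\begin{definition}
A \emph{natural sheaf} on $S^N$ is a coherent sheaf $\cF$ together with an isomorphism $\theta_\phi:\pr_{U^N}^*\cF\to\Phi^*\cF$ for each such family. These isomorphisms must be compatible with shrinking $U$, with base change in $B$, and with composition. A morphism of natural sheaves is \emph{natural} if it commutes with all the $\theta_\phi$.
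\end{definition}

\noindent
Submersions are flat, so kernels and cokernels of natural morphisms are natural sheaves. A single local isomorphism $\phi$ induces isomorphisms of fibers $\phi_*:\cF(x)\to\cF(\phi(x))$, where $\cF(x)=\cF_x/\mathfrak m_x\cF_x$.

\medskip
\noindent
For a diagonal $i_D:D\cong S^m\hookrightarrow S^N$, let $D^\circ\subset D$ be the set of $m$-tuples of distinct points. The sets $D^\circ$ partition $S^N$. Any point of $D^\circ$ can be moved to any other by a local isomorphism defined on $m$ disjoint balls. The support of a natural sheaf is therefore a union of diagonals.

\medskip
\noindent
The product of the tangent frame bundles of the $m$ factors is a principal $GL_2(\C)^m$-bundle on $D$. A \emph{tensor bundle} on $D$ is the vector bundle $\cW$ associated with a finite-dimensional holomorphic representation $W$ of this group. By the splitting principle, $\ch(\cW)$ is a Chern polynomial. Local isomorphisms act on frames through their derivatives, and this makes $i_{D*}\cW$ a natural sheaf.

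\subsection{The Chern character of a natural sheaf}
So that open surfaces can be treated later, we keep track of supports. Let $M$ be a smooth projective variety and $Z\subset M$ a closed algebraic subset. A bounded coherent complex $E$ that is exact off $Z$ has a Chern character $\ch_Z(E)\in H^*_Z(M)$; see \cite{I,BFM} and \cite[Chapter 18]{F}. It is additive in triangles, multiplicative for $\otimes^L$, and compatible with pull-back and with enlarging $Z$. For a subvariety $Z$, the class $\ch_Z(\cO_Z)$ is $[Z]$ plus terms of higher degree. For a morphism $g:M\to M'$ of smooth projective varieties, the Grothendieck--Riemann--Roch formula reads
\begin{equation}\label{grr}
\ch_{g(Z)}(Rg_*E)\cup\td(M')=g_*\bigl(\ch_Z(E)\cup\td(M)\bigr).
\end{equation}
A reader interested only in projective surfaces may ignore the supports.

\begin{proposition}\label{natural}
Let $\cF$ be a natural sheaf on $S^N$ supported in a closed algebraic subset $Z$. Then
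$$
\ch_Z(\cF)=\sum_{D\subset Z}i_{D*}\gamma_D,
$$
where $D$ runs over the diagonals contained in $Z$ and $\gamma_D$ is a Chern polynomial on $D$.
\end{proposition}

\noindent
The proof is an induction based on the following lemma.

\begin{lemma}\label{quotient}
Let $\cF$ be a natural sheaf and $D\subset\Supp\cF$ a diagonal. There are a nonzero tensor bundle $\cW$ on $D$ and a natural morphism $u:\cF\to i_{D*}\cW$ that is surjective along $D^\circ$.
\end{lemma}

\begin{proof}
Fix $x=(x_1,\dots,x_m)\in D^\circ$ and disjoint coordinate charts centered at the $x_i$. Let $G$ be the group of germs at $\{x_1,\dots,x_m\}$ of local isomorphisms fixing every $x_i$. It acts on $V=\cF(x)\ne0$, holomorphically in families. The germs that are linear in our charts form a subgroup $GL_2(\C)^m$, and the derivative $d\phi$ of any $\phi\in G$ is an element of this subgroup.

For $t\in\C^*$, let $s_t\in G$ be multiplication by $t$ in every chart. Write $V=\bigoplus_j V_j$, where $s_t$ acts on $V_j$ by $t^j$. Each $V_j$ is a representation of $GL_2(\C)^m$. Let $W=V_k$ be the nonzero summand with $k$ largest, and let $e:V\to W$ be the projection. We claim that
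\begin{equation}\label{equivariant}
e\circ\phi_*=(d\phi)_*\circ e\qquad\text{for all }\phi\in G.
\end{equation}
The germs $\phi_t=s_t^{-1}\phi s_t$, given by $z\mapsto t^{-1}\phi(tz)$, extend to a holomorphic family over $|t|<1$ with $\phi_0=d\phi$. For $v\in V_j$ and $t\neq 0$ we have
$$
e(\phi_*v)=t^{k-j}\,e(\phi_{t*}v).
$$
As $t\to0$, the right side tends to $0$ if $j<k$ and to $(d\phi)_*v$ if $j=k$. This proves \eqref{equivariant}.

Let $\cW$ be the tensor bundle associated with $W$. By \eqref{equivariant}, $e$ is a $G$-equivariant surjection $\cF(x)\to\cW(x)$. For $y\in D^\circ$, choose a local isomorphism $\psi$ with $\psi(x)=y$ and put
$$
u_y=\psi_*\circ e\circ\psi_*^{-1}:\cF(y)\to\cW(y).
$$
By equivariance $u_y$ does not depend on $\psi$, and so the maps $u_y$ commute with all local isomorphisms. Using translations in charts, we can locally choose $\psi$ to depend holomorphically on $y$. Such a family trivializes both $i_D^*\cF$ and $\cW$, and in these trivializations $u_y$ is the constant map $e$. Thus the $u_y$ define a surjective holomorphic morphism $i_D^*\cF\to\cW$ over $D^\circ$.

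The complement of $D^\circ$ in $D$ has codimension at least $2$, and $\cW$ is locally free. By Hartogs' theorem the morphism extends over $D$, which gives $u$. Naturality of $u$ is an equality of two morphisms into a vector bundle on the manifold $B\times(D\cap U^N)$. It holds because it holds on the fibers at the points of the dense subset $B\times(D^\circ\cap U^N)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{natural}]
We may assume $\cF\ne0$. Let $d=\dim\Supp\cF$, and let $\ell$ be the sum of the generic lengths of $\cF$ along the $d$-dimensional components of its support. We use lexicographic induction on $(d,\ell)$. Apply Lemma \ref{quotient} to a $d$-dimensional component $D$. Then
$$
\ch_Z(\cF)=\ch_Z(i_{D*}\cW)+\ch_Z(\ker u)-\ch_Z(\coker u).
$$
The subsheaf $\ker u$ has smaller length along $D$ than $\cF$, and $\coker u$ is supported in $D\setminus D^\circ$. So the induction hypothesis applies to both. By \eqref{grr}, the first term is $i_{D*}\bigl(\ch(\cW)\cup\td(\mathcal N)^{-1}\bigr)$, where the normal bundle $\mathcal N$ of $D$ is a direct sum of bundles $\pr_i^*T_S$. This term also has the required form.
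\end{proof}

\section{Hilbert schemes of points}
\noindent
In this section we apply Proposition \ref{natural} to the cup product of $S^{[n]}$ and then prove Theorem \ref{main}. In the first two subsections $S$ is any smooth quasi-projective surface.

\subsection{Additive structure}
For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $n$, write $l(\nu)=l$ and $S^\nu=S^l$. Let $\mathfrak S_\nu$ be the group that permutes the factors belonging to equal parts. The reduced incidence variety
$$
\Gamma_\nu=\left\{(x,\xi)\in S^\nu\times S^{[n]}\ \middle|\ \pi(\xi)=\textstyle\sum\nu_ix_i\right\}
$$
is irreducible of dimension $n+l(\nu)$ \cite[\S2]{dCM}, and it is proper over both factors. It defines maps
$$
\Gamma_{\nu*}:H^*(S^\nu)\to H^*(S^{[n]}),\qquad\Gamma_\nu^*:H^*(S^{[n]})\to H^*(S^\nu).
$$

\begin{theorem}[\cite{GS,N,dCM}]\label{additive}
The maps $\Gamma_{\nu*}$ give an isomorphism of vector spaces $\bigoplus_\nu H^*(S^\nu)^{\mathfrak S_\nu}\to H^*(S^{[n]})$. Its inverse has components $d_\nu^{-1}\Gamma_\nu^*$ for certain nonzero integers $d_\nu$. In particular,
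\begin{equation}\label{identity}
\mathrm{id}_{H^*(S^{[n]})}=\sum_\nu d_\nu^{-1}\,\Gamma_{\nu*}\Gamma_\nu^*.
\end{equation}
\end{theorem}

\noindent
The left inverse is provided by \cite[Propositions 5.1.3 and 5.1.4]{dCM}, and the two spaces have the same dimension by \cite{GS}. Both results hold for quasi-projective surfaces.

\subsection{The shape of the cup product}
Fix three partitions $\lambda,\mu,\nu$ of $n$. Put $N=l(\lambda)+l(\mu)+l(\nu)$ and
$$
Z=\left\{(x,y,z)\in S^\lambda\times S^\mu\times S^\nu=S^N\ \middle|\ \textstyle\sum\lambda_ix_i=\sum\mu_jy_j=\sum\nu_kz_k\right\}.
$$
At a point of $Z$, the tuples $x,y,z$ have the same set of entries. So if $D\cong S^m$ is a diagonal contained in $Z$, its projections $\delta_\lambda,\delta_\mu,\delta_\nu$ to $S^\lambda,S^\mu,S^\nu$ are diagonal embeddings.

\begin{proposition}\label{product}
For the diagonals $D\cong S^m$ contained in $Z$ there are Chern polynomials $\gamma_D\in H^{2(n-N+2m)}(D)$ such that, for all $a\in H^*(S^\lambda)$ and $b\in H^*(S^\mu)$,
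$$
\Gamma_\nu^*\left(\Gamma_{\lambda*}a\cup\Gamma_{\mu*}b\right)=\sum_{D\subset Z}\delta_{\nu*}\left(\delta_\lambda^*a\cup\delta_\mu^*b\cup\gamma_D\right).
$$
\end{proposition}

\begin{proof}
Let $Y_\lambda,Y_\mu,Y_\nu\subset S^N\times S^{[n]}$ be the inverse images of $\Gamma_\lambda,\Gamma_\mu,\Gamma_\nu$, and let $\rho$ be the projection to $S^N$. The three codimensions add up to $3n+N$, and the intersection $Y_\lambda\cap Y_\mu\cap Y_\nu$ maps properly to $Z$. So we have a class
$$
T=\rho_*\left([Y_\lambda]\cup[Y_\mu]\cup[Y_\nu]\right)\in H_Z^{2(n+N)}(S^N).
$$
The set $Z$ is finite over $S^\nu$, and
$$
\Gamma_\nu^*\left(\Gamma_{\lambda*}a\cup\Gamma_{\mu*}b\right)=\pr_{\nu*}\left(\pr_\lambda^*a\cup\pr_\mu^*b\cup T\right).
$$
Indeed, by base change and the projection formula, both sides are the push-forward to $S^\nu$ of the product of $a$, $b$, $[Y_\lambda]$, $[Y_\mu]$ and $[Y_\nu]$. It is therefore enough to write $T=\sum_{D\subset Z}i_{D*}\gamma_D$ with Chern polynomials $\gamma_D$. Since $i_{D*}$ raises degrees by $4(N-m)$, we may then replace $\gamma_D$ by its component of the stated degree.

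The class $T$ is the restriction of the corresponding class for a smooth compactification of $S$. So we may assume that $S$ is projective. Put
$$
E=R\rho_*\left(\cO_{Y_\lambda}\otimes^L\cO_{Y_\mu}\otimes^L\cO_{Y_\nu}\right).
$$
By \eqref{grr}, $T$ is the component of degree $2(n+N)$ of $\ch_Z(E)=\sum_i(-1)^i\ch_Z(\mathcal H^iE)$. By Proposition \ref{natural}, it remains to check that the sheaves $\mathcal H^iE$ are natural.

For $U\subset S$ open, let $U^{[n]}\subset S^{[n]}$ be the open set of subschemes supported in $U$, that is, the Douady space of $U$. The part of $Y_\lambda\cap Y_\mu\cap Y_\nu$ over $U^N$ lies in $U^N\times U^{[n]}$. So $E|_{U^N}$ is computed on $U^N\times U^{[n]}$, from the complex manifold $U$ alone. A family $(\phi_b)_{b\in B}$ of local isomorphisms defined on $U$ induces an open embedding
$$
B\times U^N\times U^{[n]}\to B\times S^N\times S^{[n]},\qquad(b,x,\xi)\mapsto(b,\phi_b(x),\phi_b(\xi)),
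$$
under which the three incidence varieties on the two sides correspond. The formation of $\otimes^L$ and $R\rho_*$ commutes with taking the product with $B$. Transport of structure thus gives isomorphisms $\pr_{U^N}^*\mathcal H^iE\to\Phi^*\mathcal H^iE$, compatible with shrinking, base change and composition.
\end{proof}

\subsection{Multiplicativity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S\to C'\to C$ be the Stein factorization. The map $C'^{(n)}\to C^{(n)}$ is finite, so replacing $C$ by $C'$ does not change the filtration. The hypothesis on $K_S$ is also preserved. We may therefore assume that $f$ has connected fibers.

Apply Lemma \ref{corr} to $\Gamma_\nu$ and to its transpose, using the finite map $C^{l(\nu)}\to C^{(n)}$, $(c_i)\mapsto\sum\nu_ic_i$. This gives
\begin{equation}\label{shift}
\Gamma_{\nu*}P_k\subset P_{k+n-l(\nu)},\qquad\Gamma_\nu^*P_k\subset P_{k-n+l(\nu)}.
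\end{equation}
Let $\alpha\in P_pH^*(S^{[n]})$ and $\beta\in P_qH^*(S^{[n]})$. Expand $\alpha$, $\beta$ and their product by \eqref{identity}, and use Proposition \ref{product}. We find that $\alpha\cup\beta$ is a linear combination of classes
$$
\Gamma_{\nu*}\,\delta_{\nu*}\left(\delta_\lambda^*\Gamma_\lambda^*\alpha\cup\delta_\mu^*\Gamma_\mu^*\beta\cup\gamma_D\right),\qquad D\cong S^m.
$$
By \eqref{shift} and Proposition \ref{surface}, such a class lies in $P_k$ for
$$
k=\underbrace{p-n+l(\lambda)}_{\Gamma_\lambda^*\alpha}
+\underbrace{q-n+l(\mu)}_{\Gamma_\mu^*\beta}
+\underbrace{n-N+2m}_{\gamma_D}
+\underbrace{2l(\nu)-2m}_{\delta_{\nu*}}
+\underbrace{n-l(\nu)}_{\Gamma_{\nu*}}.
$$
Since $N=l(\lambda)+l(\mu)+l(\nu)$, we get $k=p+q$.
\end{proof}

\section{Applications to $K$-trivial surfaces and Hitchin systems}
\noindent
It remains to check the hypothesis of Theorem \ref{main} in the two situations of \cite{Z1}.

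\begin{proof}[Proof of Corollary \ref{cor}]
(1) A numerically trivial $K_S$ has degree zero on every fiber.

(2) As in \cite{Z1}, we use Groechenig's description of the five families \cite[Theorems 4.1 and 5.1]{G}. For $r=1,2,3,4,6$ respectively, there is an elliptic curve $\Sigma$ with a faithful action of $\Z/r$ by group automorphisms, with the following property. Let $S$ be the minimal resolution of $T^*\Sigma/(\Z/r)$, where $T^*\Sigma=\Sigma\times\A^1$, and let $f:S\to\A^1/(\Z/r)\cong\A^1$ be the projection. Then the $n$-th moduli space of the family is $S^{[n]}$, and its Hitchin map is $h:S^{[n]}\to(\A^1)^{(n)}=\A^n$. The map $f$ is proper and surjective with general fiber $\Sigma$, so Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975), 101--145.

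\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{dCHM} M. de Cataldo, T. Hausel and L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. 175 (2012), 1329--1407.

\bibitem{dCM} M. de Cataldo and L. Migliorini, \emph{The Chow groups and the motive of the Hilbert scheme of points on a surface}, J. Algebra 251 (2002), 824--848; arXiv:math/0005249.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001), 81--100.

\bibitem{ET} D. Epstein and W. Thurston, \emph{Transformation groups and natural bundles}, Proc. London Math. Soc. 38 (1979), 219--236.

\bibitem{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993), 235--245.

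\bibitem{G} M. Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, Int. Math. Res. Not. (2014), 6523--6575.

\bibitem{I} B. Iversen, \emph{Local Chern classes}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 155--169.

\bibitem{L} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999), 157--207.

\bibitem{LS} M. Lehn and C. Sorger, \emph{The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003), 305--329.

\bibitem{LQW} W.-P. Li, Z. Qin and W. Wang, \emph{Stability of the cohomology rings of Hilbert schemes of points on surfaces}, J. reine angew. Math. 554 (2003), 217--234.

\bibitem{MSY} D. Maulik, J. Shen and Q. Yin, \emph{Perverse filtrations and Fourier transforms}, arXiv:2308.13160.

\bibitem{MSY2} D. Maulik, J. Shen and Q. Yin, \emph{Multiplicative decomposition theorem via deformation quantizations}, arXiv:2612.10076.

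\bibitem{N} H. Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective surfaces}, Ann. of Math. 145 (1997), 379--388.

\bibitem{SY} J. Shen and Q. Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, Duke Math. J. 171 (2022), 209--241.

\bibitem{SZ} J. Shen and Z. Zhang, \emph{Perverse filtrations, Hilbert schemes, and the $P=W$ conjecture for parabolic Higgs bundles}, arXiv:1810.05330.

\bibitem{T} C.-L. Terng, \emph{Natural vector bundles and natural differential operators}, Amer. J. Math. 100 (1978), 775--828.

\bibitem{Vi} C. Vial, \emph{On the motive of some hyperK\"ahler varieties}, J. reine angew. Math. 725 (2017), 235--247.

\bibitem{Vo} C. Voisin, \emph{Some new results on modified diagonals}, Geom. Topol. 19 (2015), 3307--3343.

\bibitem{WWY} B. Wang, S. Wang and C. Yu, \emph{Compatibility of perverse truncation of Ng\^o fibrations}, arXiv:2610.39945.

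\bibitem{Z1} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces}, Adv. Math. 312 (2017), 636--679; arXiv:1512.04643.

\bibitem{Z2} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces, II}, arXiv:1912.06766.

\bibitem{PC} \emph{The $P=C$ conjecture for del Pezzo surfaces}, preprint, arXiv:2612.43144.

\end{thebibliography}
\end{document}
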